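\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\OO}{\mathcal O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\FEt}{\mathrm{FEt}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\SH}{\mathrm{SH}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{remintro}[thmintro]{Remark}
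\numberwithin{equation}{section}

\title[Affine comparison results in stable $\A^1$--homotopy theory]{Affine comparison results in stable $\A^1$--homotopy theory: finite \'etale covers in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of characteristic $p>0$, we prove that finite \'etale correspondences and framed correspondences out of an arbitrary affine scheme have the same naive $\A^1$--homotopy type, once we group complete and invert $p$. No sheafification is involved. We deduce a description of stable motivic homotopy groups over local rings of smooth varieties by finite \'etale covers, a model for the classical stable stems away from $p$ made of covers of affine spaces, and a finite \'etale splitting principle for $K_0$ of every commutative $\Fp$--algebra.
\end{abstract}

\maketitle

\section{Introduction}

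Let $k$ be a field. To a presheaf of spaces $\mathscr X$ on $k$--schemes one attaches the singular construction $\Sing\mathscr X(X)=|\mathscr X(X\times\Delta^\bullet)|$, which records families parameterized by affine spaces. Asok, Hoyois and Wendt \cite{AHW} showed that, on smooth affine schemes over an infinite field, this naive construction computes the $\A^1$--homotopy type of classifying spaces of isotropic reductive groups and of many homogeneous spaces. Their method depends on homotopy invariance for torsors. This paper concerns torsors under the symmetric groups, i.e., finite \'etale covers, in characteristic $p$. These are very far from homotopy invariant, since affine space has many wildly ramified covers. We show that the resulting homotopies are exactly the ones needed for \emph{stable} $\A^1$--homotopy theory away from $p$.

In topology, stable maps from $X$ to $Y$ are described by finite covering spaces of $X$ equipped with a map to $Y$; this is the Barratt--Priddy--Quillen theorem \cite{BP}. The known algebraic counterpart, due to Garkusha and Panin \cite{GP} and recast by Elmanto, Hoyois, Khan, Sosnilo and Yakerson \cite{EHKSY}, needs ramified covers. It uses the space $\Fr(X,Y)$ of \emph{framed correspondences}: spans $X\leftarrow S\to Y$ in which $S\to X$ is finite syntomic and the cotangent complex of $S/X$ is trivialized in the $K$--theory space $K(S)$. Write $\FEt(X,Y)$ for the groupoid of spans in which $S\to X$ is finite \'etale, with no additional data. The cotangent complex of such a span is zero, so there is a map $\iota\colon\FEt(X,Y)\to\Fr(X,Y)$. Both sides are $E_\infty$--spaces under disjoint union. We apply $\Sing$ in the variable $X$ and write $(-)^{\gp}$ for group completion.

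\begin{thmintro}[See Theorem~\ref{thm:main}]\label{intro:main}
Let $k$ be a field of characteristic $p>0$ and let $Y$ be a smooth $k$--scheme. For every affine $k$--scheme $X$ and every $n\geq0$, the map
\[
\pi_n\bigl(\Sing\FEt(X,Y)\bigr)^{\gp}[1/p]\longrightarrow\pi_n\bigl(\Sing\Fr(X,Y)\bigr)^{\gp}[1/p]
\]
is an isomorphism.
\end{thmintro}

The scheme $X$ may be singular and of any dimension. Thus ramification can be removed over all of $X$ at once, and it can also be removed from homotopies, homotopies between homotopies, and so on. Together with \cite{GP,EHKSY}, this gives a representability result in the stable motivic homotopy category $\SH(k)$.

\begin{thmintro}[See Theorem~\ref{thm:local}]\label{intro:local}
Let $k$ be a perfect field of characteristic $p>0$, let $Y$ be a smooth $k$--scheme, and let $X$ be the spectrum of a local ring of a smooth $k$--scheme. For $n\geq0$ there are natural isomorphisms
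\[
\pi_n\bigl(\Sing\FEt(X,Y)\bigr)^{\gp}[1/p]\cong[\Sigma^n\Sigma^\infty X_+,\Sigma^\infty Y_+]_{\SH(k)}[1/p].
\]
\end{thmintro}

\begin{remintro}
Both statements fail in characteristic zero, even rationally, and the inversion of $p$ cannot be omitted in general; see Remark~\ref{rem:sharp}. For non-local $X$ we prove the comparison with framed correspondences, but we do not prove that the two sides compute maps in $\SH(k)$. In this respect Theorem~\ref{intro:local} is weaker than an affine representability theorem in the sense of \cite{AHW}.
\end{remintro}

Theorem~\ref{intro:main} also has consequences that can be stated without motivic homotopy theory. Let $\FEt_d(X)$ be the groupoid of finite \'etale covers of $X$ of degree $d$. The first consequence says that, away from $p$, the covers of affine spaces carry out Quillen's plus construction on the infinite symmetric group.

\begin{thmintro}[See Theorem~\ref{thm:stems}]\label{intro:stems}
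Let $k$ be algebraically closed of characteristic $p>0$. Then $B=\operatorname{colim}_d|\FEt_d(\Delta^\bullet_k)|$ is a connected infinite loop space. For $n\geq1$, the group $\pi_n(B)[1/p]$ is the $n$th stable homotopy group of spheres with $p$ inverted.
\end{thmintro}

The second uses Theorem~\ref{intro:main} for non-local $X$. It is an algebraic form of Segal's theorem that complex $K$--theory is generated by transfers of line bundles \cite{Segal}.

\begin{thmintro}[See Theorem~\ref{thm:K0}]\label{intro:K0}
For every commutative $\Fp$--algebra $A$, the $\Z[1/p]$--module $K_0(A)[1/p]$ is generated by the classes of invertible modules over finite \'etale $A$--algebras.
\end{thmintro}

We also show that an $\A^1$--invariant presheaf of $\Z[1/p]$--local spectra with finite \'etale transfers on smooth affine schemes has unique framed transfers, with no descent hypothesis (Theorem~\ref{thm:transfers}).

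The closest earlier results are the following. Bachmann \cite[Theorem 1.1]{Bachmann} proved that motivic spaces with finite \'etale transfers recover $\SH$ after Nisnevich localization and inversion of the Tate sphere. Over a field, framed correspondences can be moved so that their support becomes \'etale; see Neshitov \cite{Neshitov} and the recent account of Ormsby \cite{Ormsby}. In those arguments the \'etale scheme keeps a non-canonical framing and the homotopies are ramified, so they do not take place in $\FEt$.

Our proof starts from a device of Abhyankar \cite{Abhyankar}, developed by Kedlaya \cite{Kedlaya} and Achinger \cite{Achinger}: adding $p$th powers to a map to affine space does not change its differential, but can make it finite. If a scheme $V$ has an \'etale map $x$ and a finite map $G$ to $\A^N_X$, then $x\pm G^{p^r}$ is finite \'etale for large $r$, and its zero scheme is homotopic to a multiple of that of $G$. To reach an arbitrary framed correspondence, we write it as the difference of two such zero schemes by a residual intersection, as in the moving lemmas for Euler class groups \cite{BS}. The main point is to do this relative to a closed subscheme over which the correspondence is already \'etale (Proposition~\ref{prop:link}). The relative statement gives injectivity and the higher homotopy groups.

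\subsubsection*{Dependency of sections/prerequisites}
Section~\ref{sec:general} reduces Theorem~\ref{intro:main} to a lifting property; it uses the definition of framed correspondences from \cite{EHKSY} and the group completion theorem. Section~\ref{sec:etale} proves the lifting property by commutative algebra. Section~\ref{sec:applications} contains the applications. The results of \cite{GP,EHKSY} about $\SH(k)$ are needed only for Theorems~\ref{intro:local} and~\ref{intro:stems}.

\subsubsection*{Preliminaries/Notation}
From now on $k$ has characteristic $p>0$. Smooth $k$--schemes are separated and of finite type. Until Theorem~\ref{thm:main}, affine schemes are of finite type over $k$ and presheaves are defined on the category of such schemes. On this category $\Sing$ is the $\A^1$--localization functor. Differentials on an $X$--scheme are taken relative to $X$. Tuples of functions are column vectors, and their powers are taken entrywise. We write $\pi^s_*$ for stable homotopy groups.

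\section{Some general comparison results}\label{sec:general}

In this section we replace the two kinds of correspondences by presheaves of sets that glue along closed subschemes. We then give a criterion, Proposition~\ref{prop:criterion}, for their group completions to agree. We fix a smooth $k$--scheme $Y$ and put $\sE=\FEt(-,Y)$ and $\sF=\Fr(-,Y)$.

\subsection{Concordance and framings}

Two objects of $\sE(X)$ are \emph{concordant} if they have the same class in the commutative monoid $\pi_0\Sing\sE(X)$, i.e., if they are joined by a chain of objects of $\sE(X\times\A^1)$. We use the same word for $\sF$, and set
\[
E(X)=(\pi_0\Sing\sE(X))^{\gp}[1/p],\qquad F(X)=(\pi_0\Sing\sF(X))^{\gp}[1/p].
\]

Framings will be specified by equations. Let $V$ be smooth of relative dimension $N$ over $X$. Let $S$ be finite over $X$ and open in the zero scheme of a tuple $G=(G_1,\dots,G_N)$ of functions on $V$, and let $\omega$ be a basis of $\Omega_V|_S$. Then $S$ is syntomic over $X$. Its cotangent complex is $I/I^2\to\Omega_V|_S$, where $I$ is the ideal of $S$. The two terms have bases $G$ and $\omega$, so we obtain a framing $\fr(G,\omega)$. If $dG=\omega$ along $S$, this is the canonical framing of the \'etale $X$--scheme $S$. Additivity in $K$--theory gives the following rules.
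\begin{itemize}
\item[(F1)] Replacing the two bases by $BG$ and $A\omega$ changes the framing by the class of $AB^{-1}$ in $K_1(S)$. If this class is zero, the framed correspondences are equivalent.
\item[(F2)] Suppose $V$ is cut out of a smooth $X$--scheme by a tuple $u$ with independent differentials, and $\tilde G,\tilde\omega$ restrict to $G,\omega$. Then $\fr(G,\omega)\simeq\fr((u,\tilde G),(du,\tilde\omega))$.
\end{itemize}

\subsection{Embedded correspondences}

Consider triples $(S,\varphi,g)$ in which $S\subset\A^N_X$ is a closed subscheme, finite syntomic over $X$, $\varphi$ is a basis of its conormal module, and $g\colon S\to Y$ is a morphism. Let $\sF^{\emb}(X)$ be the colimit over $N$ of the sets of these triples; the transition map appends the new coordinate to $\varphi$. These are the normally framed correspondences of \cite{EHKSY}. Let $\sE^{\emb}(X)$ be the subset where $S$ is \'etale over $X$ and $d\varphi=dx$, with $x$ the tuple of coordinates of $\A^N$. The forgetful maps $\sE^{\emb}\to\sE$ and $\sF^{\emb}\to\sF$ are compatible with $\iota$.

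The next lemma is the affine form of the comparison in \cite[\S2.3]{EHKSY}. We recall the argument because we need the statement before sheafification.

\begin{lem}\label{lem:emb}
For every affine $X$, the maps $\Sing\sE^{\emb}(X)\to\Sing\sE(X)$ and $\Sing\sF^{\emb}(X)\to\Sing\sF(X)$ are weak equivalences.
\end{lem}

\begin{proof}
Colimits of presheaves are universal, and $\A^1$--equivalences are stable under colimits. Hence a map is an $\A^1$--equivalence if its fiber over each section on an affine $X$, viewed as a presheaf on affine $X$--schemes, has contractible singular construction.

First consider forgetting the embedding. The fiber is the presheaf of closed immersions of a given finite $X$--scheme $S$ into $\A^\infty$. Such an immersion over a closed subscheme $W\subset X$ extends over $X$: lift its coordinates and append the products $ab$, where $a$ runs through generators of the ideal of $W$ and $b$ through module generators of $\OO(S)$. The same holds after any affine base change. Applying this to the boundary of a simplex shows that the singular construction is an acyclic Kan complex. This settles the case of $\sE$.

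For $\sF$ we must also pass from $\varphi$ to the framing, keeping the embedding. Put $R=\OO(S)$. Every framing is homotopic to one given by a stable basis of the conormal module, since $GL(R)\to K_1(R)$ is onto. After choosing such a basis, the fiber becomes the homotopy fiber of $GL(R)\to\Omega BGL(R)^+$. This is $\Omega\mathfrak A(R)$, where $\mathfrak A(R)$ is the homotopy fiber of $BGL(R)\to BGL(R)^+$, an acyclic space whose fundamental group is the Steinberg group. The realization of $\mathfrak A(R[\Delta^\bullet])$ is acyclic. It is simply connected, because $x_{ij}(tr)$ joins each Steinberg generator $x_{ij}(r)$ to $1$. So it is contractible. Finally, loop spaces commute with realization of simplicial pointed connected spaces.
\end{proof}

Let $L$ be a finite ordered simplicial complex. Write $\Delta^L$ for the union of the corresponding faces in the algebraic simplex on the vertices of $L$.

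\begin{lem}\label{lem:glue}
Simplicial maps $L\to\sF^{\emb}(X\times\Delta^\bullet)$ correspond bijectively to elements of $\sF^{\emb}(X\times\Delta^L)$. The same holds for $\sE^{\emb}$.
\end{lem}

\begin{proof}
The affine scheme $X\times\Delta^L$ is built from the schemes $X\times\Delta^n$ by pushouts along closed immersions. Finite projective modules, and hence finite locally free algebras, glue along such pushouts by Milnor patching. Being syntomic, being \'etale, and being embedded by given coordinates can be checked on fibers. The conormal module commutes with base change by flatness, so its bases glue. The maps to $Y$ glue because these pushouts are also pushouts of schemes.
\end{proof}

\subsection{A criterion for equivalence of group completions}

\begin{prop}\label{prop:criterion}
Assume that the following hold whenever $W\subset X$ is a closed subscheme of an affine scheme and $z\in\sF^{\emb}(X)$ satisfies $z|_W\in\sE^{\emb}(W)$.
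\begin{enumerate}
\item[(i)] There is $c\in E(X)$ with $\iota c=[z]$ in $F(X)$ and $c|_W=[z|_W]$ in $E(W)$.
\item[(ii)] In the monoid $\pi_0\Sing\sF(X)$, the class of $z$ is a summand of the class of a finite \'etale correspondence.
\end{enumerate}
Then, for every affine $X$, the map $(\Sing\sE(X))^{\gp}\to(\Sing\sF(X))^{\gp}$ induces isomorphisms on homotopy groups after inverting $p$.
\end{prop}

\begin{proof}
Let $P$ be an $E_\infty$--space, let $\mathbf P$ be the connective spectrum with $\Omega^\infty\mathbf P=P^{\gp}$, and let $\sigma\colon\Sigma^\infty P_+\to\mathbf P$ be the tautological map. By the group completion theorem \cite{McDuffSegal},
\begin{equation}\label{eq:gc}
\pi_*^s(P^{\gp}_+)=\pi_*^s(P_+)[(\pi_0P)^{-1}].
\end{equation}
An element $\alpha\in\pi_n\mathbf P$ has a stable Hurewicz image $\tilde\alpha$ in the reduced summand of $\pi^s_n(P^{\gp}_+)$. Call $\xi\in\pi_n^s(P_+)$ a \emph{lift} of $\alpha$ if it maps to a translate of $\tilde\alpha$ by an element of $\pi_0P$. Lifts exist by \eqref{eq:gc}. Translation changes $\sigma$ by a constant map, and constant maps vanish on reduced classes. Therefore $\sigma_*\xi=\alpha$ for every lift $\xi$.

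Now put $M=\Sing\sE(X)$ and $M'=\Sing\sF(X)$. An object of $\sE(X\times\Delta^L)$ determines a map $L\to M$, and concordant objects determine homotopic maps. Composing with $\sigma$ gives a pairing
\[
\langle-,-\rangle\colon E(X\times\Delta^L)\times\pi_n^s(L_+)\longrightarrow\pi_n\mathbf M[1/p].
\]
It is biadditive and natural for inclusions of subcomplexes. There is a similar pairing for $F$, compatible with $\iota$.

For surjectivity, take $\alpha'\in\pi_n\mathbf M'$. By Lemmas~\ref{lem:emb} and~\ref{lem:glue}, a lift of $\alpha'$ comes from a class $\xi_L\in\pi_n^s(L_+)$ under the map defined by some $z\in\sF^{\emb}(X\times\Delta^L)$. Apply (i) to $z$ with $W=\emptyset$. Then $\alpha'=\langle z,\xi_L\rangle=\iota\langle c,\xi_L\rangle$.

For injectivity, it suffices to treat $\alpha\in\pi_n\mathbf M$ with $\iota\alpha=0$ in $\pi_n\mathbf M'$. Choose a lift $\xi$. By \eqref{eq:gc}, the class $\iota\xi$ is killed by translation by some element of $\pi_0M'$. By (ii) we may take this element in the image of $\pi_0M$. After changing the lift, we thus have $\iota\xi=0$.

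So $\xi$ is the boundary of a stable homotopy class of the pair of simplicial sets
\[
\bigl(\sF^{\emb}(X\times\Delta^\bullet),\ \sE^{\emb}(X\times\Delta^\bullet)\bigr).
\]
By simplicial approximation, this class comes from a pair $(L,K)$ of finite ordered simplicial complexes. We obtain $z\in\sF^{\emb}(X\times\Delta^L)$ whose restriction to $W=X\times\Delta^K$ lies in $\sE^{\emb}(W)$. We also obtain $\xi_K\in\pi_n^s(K_+)$ that maps to $\xi$, and whose image $\xi_L$ in $\pi_n^s(L_+)$ is zero. With $c$ as in (i),
\[
\alpha=\langle z|_W,\xi_K\rangle=\langle c|_W,\xi_K\rangle=\langle c,\xi_L\rangle=0
\]
in $\pi_n\mathbf M[1/p]$.
\end{proof}

\section{Removing ramification from framed correspondences}\label{sec:etale}

Here we verify the hypotheses of Proposition~\ref{prop:criterion}. Section~\ref{ss:finite} gives two ways of making a map finite without changing its differential. Section~\ref{ss:charts} attaches finite \'etale covers to framed correspondences of a special form. Section~\ref{ss:link} expresses every framed correspondence in terms of these.

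\subsection{Finite maps to affine space}\label{ss:finite}

Let $X=\Spec A$ and let $G\colon V\to\A^N_X$ be finite. Choose generators $v_j$ of $\OO(V)$ as a module over $A[G_1,\dots,G_N]$. Let $B_d$ be the $A$--span of the elements $G^\beta v_j$ with $|\beta|\leq d$. We write $\deg u\leq\delta$ if $uB_d\subset B_{d+\delta}$ for all $d\geq0$. Every $u\in\OO(V)$ has finite degree, degree is subadditive on products, and $\deg G_i\leq1$. Degree bounds persist under base change.

\begin{lem}\label{lem:finite}
If $u_1,\dots,u_N\in\OO(V)$ have degree less than $q$, then the map $y=\pm G^q+u\colon V\to\A^N_X$ is finite.
\end{lem}

\begin{proof}
We have
\[
\pm G_i^qG^\beta v_j=y_iG^\beta v_j-u_iG^\beta v_j\in y_iB_{|\beta|}+B_{|\beta|+q-1}.
\]
By induction on $d$, each $B_d$ lies in the $A[y]$--span of the finitely many elements $G^\beta v_j$ with all $\beta_i<q$.
\end{proof}

The following lemma uses Nagata's proof of Noether normalization with $p$--power exponents, as in Achinger \cite[\S5]{Achinger}.

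\begin{lem}\label{lem:nbhd}
Let $S\subset\A^N_X$ be a closed subscheme, with $X$ affine, and let $g\colon S\to Y$ be a morphism. There are a finite \'etale map $x\colon U\to\A^N_X$, a closed immersion $S\to U$ over $\A^N_X$, and a morphism $U\to Y$ extending $g$.
\end{lem}

\begin{proof}
Embed $\A^N_X$ in some $\A^m_k$. By base change, it suffices to treat $S\subset\A^m_k$. There is an affine vector bundle torsor over $Y$ \cite[Proposition 4.4]{Weibel}, and $g$ lifts to it because $S$ is affine. So we may assume that $Y$ is affine. Since $Y$ is smooth, $g$ extends to an affine \'etale neighborhood $\rho\colon U\to\A^m_k$ of $S$ \cite[Tag 07M7]{Stacks}. We will make $\rho$ finite without changing $d\rho$ or $\rho|_S$.

Let $I\subset\OO(U)$ be the ideal of $S$, and let $u\in I$. Since $\dim U\leq m$, there is a nonzero polynomial $P$ over $k$ with $P(\rho_1,\dots,\rho_m,u)=0$. Choose a power $q>1$ of $p$ exceeding the degree of $P$, and set $\rho_i'=\rho_i-u^{q^i}$. After the substitution $\rho_i=\rho'_i+u^{q^i}$, distinct monomials of $P$ have distinct degrees in $u$. Hence $u$, and then each $\rho_i$, is integral over $k[\rho']$. Moreover $d\rho'=d\rho$ and $\rho'|_S=\rho|_S$.

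As $k[\rho]\to\OO(S)$ is onto, $\OO(U)$ is generated over $k[\rho]$ by finitely many elements of $I$. Apply the preceding modification for each of them in turn. By transitivity of integrality, the resulting map is finite.
\end{proof}

\subsection{Charts and their \'etale covers}\label{ss:charts}

\begin{defn}
A \emph{chart of dimension $N$} over an affine scheme $X$ is a quadruple $\cV=(V,x,G,g)$ consisting of an affine $X$--scheme $V$, an \'etale $X$--morphism $x\colon V\to\A^N_X$, a finite $X$--morphism $G\colon V\to\A^N_X$, and a morphism $g\colon V\to Y$. We write $Z(\cV)\in\sF(X)$ for the scheme $G^{-1}(0)$ with the framing $\fr(G,dx)$ and the restriction of $g$.
\end{defn}

Call an integer $r\geq1$ \emph{large} for $\cV$ if, for some choice of module generators, $\deg x_i<p^r$ for all $i$. In that case
\[
y_r=x+(-1)^rG^{p^r}\colon V\longrightarrow\A^N_X
\]
is finite by Lemma~\ref{lem:finite}, and it is \'etale because $dy_r=dx$. Let $T_r(\cV)\in\sE(X)$ be $y_r^{-1}(0)$ with the restriction of $g$.

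\begin{lem}\label{lem:theta}
Let $\cV$ be a chart of dimension $N$ over $X$, and let $r$ be large.
\begin{enumerate}
\item[(i)] The class $\theta(\cV)=p^{-rN}[T_r(\cV)]\in E(X)$ is independent of $r$ and commutes with base change. In particular, the fibers at $0$ and $1$ of a chart over $X\times\A^1$ have the same class.
\item[(ii)] If $x=G$, then $\theta(\cV)=[G^{-1}(0)]$.
\item[(iii)] In the monoid $\pi_0\Sing\sF(X)$ we have $\iota[T_r(\cV)]=p^{rN}[Z(\cV)]$. In particular, $\iota\theta(\cV)=[Z(\cV)]$ in $F(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q=p^r$ and let $t$ be the coordinate of $\A^1$. For (i), consider
\[
y_{r+1}+t\bigl((-1)^rG^q-x^p\bigr)\colon V\times\A^1\longrightarrow\A^N_{X\times\A^1}.
\]
Its differential is $dx$, and it differs from $\pm G^{pq}$ by terms of degree less than $pq$. So it is finite \'etale. At $t=1$ it equals $y_r-y_r^p$, whose zero scheme is the disjoint union of the schemes $y_r^{-1}(a)$ for $a\in\Fp^N$. Each of these is concordant to $T_r(\cV)$ through the zero scheme of $y_r-ta$. Thus $[T_{r+1}(\cV)]=p^N[T_r(\cV)]$. The other assertions of (i) follow.

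For (ii), the integer $r=1$ is large and $y_1=G-G^p$. The same decomposition gives $[T_1(\cV)]=p^N[G^{-1}(0)]$.

For (iii), write $\zeta(H)$ for the concordance class of $Z(V,x,H,g)$, where $H\colon V\to\A^N_X$ is any finite map. The zero scheme of the finite map $H-H^p$ is the disjoint union of the schemes $H^{-1}(a)$, $a\in\Fp^N$. On each of them $H-H^p=(H-a)-(H-a)^p$ gives the same conormal basis as $H-a$. Using the homotopies $H-ta$, we find
\[
\zeta(H-H^p)=p^N\zeta(H).
\]
Let $P$ be the $r$--fold composite of the polynomial $u\mapsto u-u^p$. Then $\zeta(P(G))=p^{rN}\zeta(G)$. The leading term of $P$ is $(-1)^ru^q$, so $(1-t)P(G)+ty_r$ is finite by Lemma~\ref{lem:finite}. Hence $\zeta(P(G))=\zeta(y_r)$. Finally, $\zeta(y_r)=\iota[T_r(\cV)]$ because $dy_r=dx$.
\end{proof}

\subsection{Residual charts and the comparison theorem}\label{ss:link}

\begin{prop}\label{prop:link}
Let $W\subset X$ be a closed subscheme of an affine scheme, and let $z\in\sF^{\emb}(X)$ satisfy $z|_W\in\sE^{\emb}(W)$. There are charts $\cU$ and $\cV$ over $X$ such that
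\begin{enumerate}
\item[(i)] $Z(\cU)\simeq z\sqcup Z(\cV)$ in $\sF(X)$, and
\item[(ii)] $\theta(\cU)|_W-\theta(\cV)|_W=[z|_W]$ in $E(W)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $z=(S,\varphi,g)$ with $S\subset\A^N_X$ and $N\geq1$. Choose $x\colon U\to\A^N_X$ as in Lemma~\ref{lem:nbhd}, and write $g$ again for the extension $U\to Y$. Let $I\subset\OO(U)$ be the ideal of $S$. Since $x$ is \'etale, $\varphi$ is a basis of $I/I^2$. A subscript $W$ will denote base change to $W$.

\smallskip\noindent\emph{Step 1: the chart $\cU$.}
We first find a lift $f\in I^{\oplus N}$ of $\varphi$ such that
\begin{equation}\label{eq:df}
df=dx\quad\text{on all of }U_W.
\end{equation}
Because $S_W$ is \'etale over $W$, its relative Frobenius is an isomorphism. So every function on $S_W$ is an $\OO(W)$--linear combination of $p$th powers. Hence there is a tuple $h$ of functions on $U_W$ with $dh=0$ and $h=x$ on $S_W$. The entries of $x-h$ lie in $I\OO(U_W)$, and they lift $\varphi|_W$ because $d(x-h)=dx$. An arbitrary lift of $\varphi$ therefore agrees with $x-h$ on $U_W$ modulo the image of $I^2$. Correcting it by elements of $I^2$ gives $f$ with $f|_{U_W}=x-h$.

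Choose generators $a_1,\dots,a_s$ of $I$. Put $M=Ns$ and form the $N\times M$ block matrix
\[
\Lambda=\begin{pmatrix}a_1^p1_N&\cdots&a_s^p1_N\end{pmatrix}.
\]
Since $S$ is finite over $X$, there are monic polynomials $\chi_i$ of positive degree over $\OO(X)$ with $\chi_i(x_i)\in I$. The map $\chi=(\chi_i(x_i))_i\colon U\to\A^N_X$ is finite. Let $\tau$ be the tuple of coordinates of $\A^M$. For a power $q>1$ of $p$, set
\[
G=\chi^q+f,\qquad G_\tau=G+\Lambda\tau.
\]
By Lemma~\ref{lem:finite}, we can choose $q$ so that $G_\tau\colon U\times\A^M\to\A^N_{X\times\A^M}$ is finite. Then $G$ is finite as well, and we put $\cU=(U,x,G,g)$.

\smallskip\noindent\emph{Step 2: the chart $\cV$.}
The entries of $G_\tau$ lie in $I[\tau]$ and generate it modulo its square. So $I$ generates an idempotent ideal on the zero scheme of $G_\tau$, and this zero scheme decomposes as
\[
(S\times\A^M)\sqcup R.
\]
The scheme $R$ is affine, and $\tau\colon R\to\A^M_X$ is finite. It is the zero scheme of $G_\tau$ in $(U\setminus S)\times\A^M$. Since $\Lambda$ is surjective over $U\setminus S$, it is a torsor under a vector bundle of rank $M-N$ over $U\setminus S$. In particular, $R$ is smooth of relative dimension $M$ over $X$.

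Choose $b_j\in\OO(R)$ with $\sum a_jb_j=1$, and let $C$ be the $M\times N$ matrix with blocks $b_j^p1_N$. Then
\[
\Lambda C=1_N,\qquad d\Lambda=0,\qquad dC=0.
\]
Let $V=R\times\A^N$, with coordinates $w$ on the second factor, and define two maps $V\to\A^{N+M}_X$ by
\[
x'=(x,\ \tau+Cw),\qquad G'=(w,\ \tau).
\]
The map $G'$ is finite. To see that $x'$ is \'etale, write $dG=J\,dx$. On $V$ we have $J\,dx+\Lambda\,d\tau=0$, and hence
\[
dw=J\,dx+\Lambda(d\tau+C\,dw).
\]
So the entries of $dx'$ generate $dx$, $dw$ and $d\tau$, and thus all of $\Omega_V$. Their number is the relative dimension of $V$, so they form a basis. We put $\cV=(V,x',G',g')$, where $g'$ is the composite $V\to U\to Y$.

\smallskip\noindent\emph{Step 3: proof of \textup{(i)}.}
Let $R_0$ be the fiber of $R$ at $\tau=0$. Then $G^{-1}(0)=S\sqcup R_0$ and $G'^{-1}(0)=R_0$, compatibly with the maps to $Y$. Since $G\equiv f$ modulo $I^2$, the chart $\cU$ induces the given framing on $S$.

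It remains to compare the two framings of $R_0$. In $(U\setminus S)\times\A^M\times\A^N$, the equations $(w,\tau)$ cut out $U\setminus S$ and the equations $G_\tau$ cut out $V$. By (F1) and (F2), both framings can be written using the equations $(G_\tau,w,\tau)$. The corresponding bases of differentials are
\[
(dx,\ dw,\ d\tau)\quad\text{for }\cU,\qquad(dG_\tau,\ dx,\ d\tau+C\,dw)\quad\text{for }\cV.
\]
The change of basis is the first matrix below:
\[
\begin{pmatrix}J&0&\Lambda\\1&0&0\\0&C&1\end{pmatrix},\qquad
\begin{pmatrix}0&-1&0\\1&0&0\\0&0&1\end{pmatrix}.
\]
Subtract $J$ times its second row and $\Lambda$ times its third row from the first row, and then add $C$ times the new first row to the third. The result is the second matrix, which is a product of elementary matrices. By (F1), the framings agree.

\smallskip\noindent\emph{Step 4: proof of \textup{(ii)}.}
By \eqref{eq:df}, we have $dG=dx$ on $U_W$. So $(1-t)G+tx$ is a family of \'etale maps joining $G$ to $x$. Lemma~\ref{lem:theta}(i) and (ii) give
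\[
\theta(\cU)|_W=[S_W]+[(R_0)_W].
\]
On $V_W$ we have $dx=-\Lambda\,d\tau$. It follows that $dG'$ is a basis of $\Omega_{V_W}$ and that $dx'=\Phi_1\,dG'$, where
\[
\Phi_t=\begin{pmatrix}1&-t\Lambda\\0&1\end{pmatrix}\begin{pmatrix}1&0\\tC&1\end{pmatrix},\qquad
\Phi_1=\begin{pmatrix}0&-\Lambda\\C&1\end{pmatrix}.
\]
The matrix $\Phi_t$ is invertible, and its entries have zero differential relative to $W\times\A^1$. Therefore
\[
x'_t=\Phi_tG'+t(x'-\Phi_1G')
\]
has differential $\Phi_t\,dG'$. It is a family of \'etale maps with $x'_0=G'$ and $x'_1=x'$. Applying Lemma~\ref{lem:theta}(i) and (ii) again, we get $\theta(\cV)|_W=[(R_0)_W]$. Subtracting proves (ii).
\end{proof}

\begin{thm}\label{thm:main}
Let $Y$ be a smooth $k$--scheme and let $X$ be an affine $k$--scheme, not necessarily of finite type. The map
\[
(\Sing\FEt(X,Y))^{\gp}\longrightarrow(\Sing\Fr(X,Y))^{\gp}
\]
induces isomorphisms on all homotopy groups after inverting $p$.
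\end{thm}

\begin{proof}
Both sides commute with filtered colimits of $k$--algebras, so we may assume that $X$ is of finite type. We check the hypotheses of Proposition~\ref{prop:criterion}. Given $z$ and $W$, choose $\cU$ and $\cV$ as in Proposition~\ref{prop:link}. By Lemma~\ref{lem:theta}(iii), the class $c=\theta(\cU)-\theta(\cV)$ satisfies hypothesis (i). The same lemma gives
\[
p^{rN}\bigl([z]+[Z(\cV)]\bigr)=\iota[T_r(\cU)]
\]
in the monoid of concordance classes, which implies hypothesis (ii).
\end{proof}

\section{Applications}\label{sec:applications}

Section~\ref{ss:local} treats stable motivic homotopy groups and presheaves with transfers. Section~\ref{ss:stems} specializes to an algebraically closed field, where group completion can be replaced by stabilization. Section~\ref{ss:K0} treats vector bundles and is independent of the other two.

\subsection{Representability over local rings and presheaves with transfers}\label{ss:local}

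If $X$ is the spectrum of a local ring of a smooth scheme, maps out of $\Sigma^\infty X_+$ in $\SH(k)$ are understood as the colimit over open neighborhoods.

\begin{thm}\label{thm:local}
Suppose $k$ is perfect, $Y$ is a smooth $k$--scheme, and $X$ is the spectrum of a local ring of a smooth $k$--scheme. For $n\geq0$ there are natural isomorphisms
\[
\pi_n(\Sing\FEt(X,Y))^{\gp}[1/p]\cong[\Sigma^n\Sigma^\infty X_+,\Sigma^\infty Y_+]_{\SH(k)}[1/p].
\]
\end{thm}

\begin{proof}
By the theorem of Garkusha and Panin, in the form of \cite[Theorem 1.3.4 and 1.3.8]{EHKSY}, the presheaf $\operatorname{Maps}(\Sigma^\infty(-)_+,\Sigma^\infty Y_+)$ on smooth $k$--schemes is the Zariski localization of $(\Sing\Fr(-,Y))^{\gp}$. Take stalks and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{ex}
Let $K$ be any field of characteristic $p$. Apply Theorem~\ref{thm:local} over $\Fp$ to the finitely generated subfields of $K$, with $Y$ a point and $n=0$, and use Morel's computation of the zeroth stable stem \cite{Morel}. We obtain a presentation of $GW(K)[1/p]$ as a $\Z[1/p]$--module. The generators are the finite \'etale $K$--schemes. The relations say that disjoint union is addition, and that the fibers at $0$ and $1$ of a finite \'etale cover of $\A^1_K$ have the same class.
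\end{ex}

\begin{rem}\label{rem:sharp}
Over an algebraically closed field $K$ of characteristic zero, the affine line is simply connected. So $\pi_0(\Sing\FEt(\Spec K,\mathbb G_m))^{\gp}$ is the free abelian group on the set $K^\times$. It maps onto the framed group $\Z\oplus K^\times$ with a kernel of infinite rank.

In characteristic $p$, pullback by the absolute Frobenius fixes every finite \'etale cover up to isomorphism. On $GW(\mathbb F_2(u))$ it sends $\langle u\rangle$ to $\langle u^2\rangle=1\neq\langle u\rangle$. So $\langle u\rangle$ is not an integral combination of finite \'etale covers, and Theorems~\ref{thm:main} and~\ref{thm:local} fail for $p=2$ if $p$ is not inverted.
\end{rem}

Finite \'etale and framed correspondences are the morphisms of two $\infty$--categories whose objects we take to be the smooth affine $k$--schemes. The maps $\iota$ come from a functor between them \cite[\S4.3]{EHKSY}. By a presheaf with finite \'etale, respectively framed, transfers we mean a presheaf on the corresponding $\infty$--category that takes finite disjoint unions to products.

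\begin{thm}\label{thm:transfers}
Consider $\A^1$--invariant presheaves on smooth affine $k$--schemes with values in spectra on which $p$ is invertible. Restriction along $\iota$ is an equivalence from the $\infty$--category of such presheaves with framed transfers to that of such presheaves with finite \'etale transfers.
\end{thm}

\begin{proof}
Limits and colimits in both $\infty$--categories are computed objectwise. So restriction is conservative, preserves colimits, and has a left adjoint. It suffices to show that the unit of the adjunction is an equivalence on a set of generators. Evaluation at $Y$ is corepresented by $(\Sing\FEt(-,Y))^{\gp}[1/p]$ on one side and by $(\Sing\Fr(-,Y))^{\gp}[1/p]$ on the other. The former objects generate under colimits and shifts, and the left adjoint takes them to the latter. On them the unit is the map of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Covers of affine spaces and the stable stems}\label{ss:stems}

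Let $B=\operatorname{colim}_d|\FEt_d(\Delta^\bullet_k)|$, where the transition maps add a trivial sheet. The split covers give a map $B\Sigma_\infty\to B$.

\begin{thm}\label{thm:stems}
If $k$ is algebraically closed, then $B$ is a connected infinite loop space, and the split covers induce isomorphisms $\pi_n^s(S^0)[1/p]\cong\pi_n(B)[1/p]$ for $n\geq1$.
\end{thm}

\begin{proof}
Put $M=\Sing\FEt(\Spec k,\Spec k)$. Then $\pi_0M=\mathbb N$, and the telescope of $M$ with respect to the generator is $\Z\times B$. By \cite[Proposition 5.1]{BEHKSY}, this telescope is the group completion if the cyclic permutation of three copies of the generator becomes trivial in its fundamental group.

By Artin--Schreier theory, the groupoid of $\Z/p$--torsors over $\Delta^n_k$ is the one associated with the two-term complex $\OO(\Delta^n_k)\to\OO(\Delta^n_k)$, $u\mapsto u^p-u$. The simplicial abelian group $\OO(\Delta^\bullet_k)$ is contractible, so the realization of these groupoids is contractible. It follows that a $p$--cycle lies in the kernel of $\Sigma_\infty\to\pi_1B$. A nontrivial normal subgroup of $\Sigma_\infty$ contains the $3$--cycles. Hence $M^{\gp}\simeq\Z\times B$.

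The split covers define an $E_\infty$--map from the groupoid of finite sets to $M$. By the Barratt--Priddy--Quillen theorem, it gives a map from the sphere spectrum to $\mathbf M$. After inverting $p$, Theorem~\ref{thm:local} identifies $\mathbf M$ with the connective cover of the endomorphism spectrum of the motivic sphere, and our map sends $1$ to the identity. Wilson and {\O}stv{\ae}r \cite[Corollary 1.2]{WO} proved that, over an algebraically closed field of characteristic $p$, this unit map induces isomorphisms on $\pi_n[1/p]$ for $n\geq0$.
\end{proof}

\subsection{A finite \'etale splitting principle}\label{ss:K0}

To apply Theorem~\ref{thm:main} to vector bundles, we need enough framed correspondences over a non-local base. We construct them by imitating the Becker--Gottlieb transfer \cite{BG} of a projective bundle.

\begin{lem}\label{lem:field}
Let $X$ be a smooth affine $\Fp$--scheme, let $\mathcal E$ be a vector bundle of rank $n\geq2$ on $X$, and let $\ell$ be a prime. Let $T$ be the relative tangent bundle of $P=\operatorname{Proj}\Sym\mathcal E$. If $e\geq\dim X$, then over some finite field $k'$ of degree prime to $\ell$ over $\Fp$, the bundle $T(e)$ has a section whose zero scheme is finite over $X_{k'}$.
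\end{lem}

\begin{proof}
On a geometric fiber $\mathbb P^{n-1}$, we claim that the sections of $T(e)$ with infinitely many zeros form a set of codimension at least $e+1$. It suffices to consider zeros in one standard affine chart, with coordinates $y_1,\dots,y_{n-1}$. There the sections of $T(e)$ include all $\sum a_i(y)\,\partial/\partial y_i$ with $a_i$ a polynomial of degree at most $e$. We estimate the codimension within each coset of this subspace, choosing the $a_i$ one at a time.

Suppose the first $i-1$ components of the section cut out a set of pure dimension $n-i\geq1$. On each irreducible component of this set, some coordinate $y_j$ is nonconstant, so $1,y_j,\dots,y_j^e$ are linearly independent there. Thus the $i$th component of the section vanishes on an irreducible component only for $a_i$ in a finite union of affine subspaces of codimension at least $e+1$. This proves the claim.

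As $X$ is affine, some finite-dimensional space $\Gamma$ of global sections of $T(e)$ spans the sections on every fiber. The pairs $(x,s)\in X\times\Gamma$ such that $s$ has infinitely many zeros over $x$ form a closed set of codimension greater than $\dim X$. Its image in $\Gamma$ is not dense. So it misses a point over every sufficiently large finite field, and we can take the degree of this field prime to $\ell$. The corresponding zero scheme is proper and quasi-finite over $X_{k'}$.
\end{proof}

\begin{thm}\label{thm:K0}
Let $A$ be a commutative $\Fp$--algebra. Then $K_0(A)[1/p]$ is generated over $\Z[1/p]$ by the classes of invertible modules over finite \'etale $A$--algebras, regarded as $A$--modules.
\end{thm}

\begin{proof}
Every finitely generated projective module is pulled back from a scheme of idempotent matrices over $\Fp$. So it suffices to treat a connected component $X$ of such a scheme. It is an affine bundle over a Grassmannian, so $X$ is smooth and $K_0(X)$ is finitely generated. Let $K'\subset K_0(X)$ be the subgroup generated by pushforwards of line bundles along finite \'etale maps. It is enough to show, for every prime $\ell\neq p$ and every vector bundle $\mathcal E$ of rank $n\geq2$, that
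\[
[\mathcal E]\in K'+\ell K_0(X).
\]

Suppose $\pi\colon S\to X$ is finite syntomic and its cotangent complex has class zero in $K_0(S)$. We claim that $[\pi_*\mathcal L]\in K'[1/p]$ for every line bundle $\mathcal L$ on $S$. Indeed, $S$ admits a framing, and since $S$ is affine, $\mathcal L=g^*\OO(1)$ for some $g\colon S\to\mathbb P^m$. The assignment $(S,g)\mapsto[\pi_*g^*\OO(1)]$ is additive, and it is invariant under concordance because $X$ is regular. The claim now follows from Theorem~\ref{thm:main} with $Y=\mathbb P^m$. We will find $S$ and $\mathcal L$ such that, modulo $\ell$, the class $[\pi_*\mathcal L]$ is a multiple of $[\mathcal E]$ by an integer prime to $\ell$.

Let $\rho\colon P=\operatorname{Proj}\Sym\mathcal E\to X$, and put $\mathcal L=\OO(1)$ and $\Omega=\Omega_{P/X}$. The ideal $\mathfrak J\subset K_0(P)$ of classes of rank zero is nilpotent and finitely generated as a group. Pullback by the absolute Frobenius is the Adams operation $\psi^p$. Its eigenvalues on $\mathfrak J\otimes\mathbb Q$ are of the form $p^j$ with $j\geq1$. Hence $c\mathfrak J\subset(\psi^p-1)\mathfrak J$ for some integer $c\geq1$.

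Fix a power $\mu$ of $\ell$ with $\mu>\dim P$. Since $[\mathcal L^{-1}]-1$ is nilpotent, the binomial theorem gives $e\geq\dim X$ with $1-[\mathcal L^{-e}]\in c\mu\mathfrak J$. Thus $[\mathcal L^{-e}]\equiv1$ modulo $\ell$, and
\begin{equation}\label{eq:w}
[\Omega]-[\Omega(-e)]=\mu(\psi^p-1)\beta\qquad\text{for some }\beta\in\mathfrak J.
\end{equation}

Let $S_0\subset P_{k'}$ be the zero scheme provided by Lemma~\ref{lem:field}. It is finite syntomic over $X$, and the class of its cotangent complex is the restriction of \eqref{eq:w}. Since $S_0$ is affine, we can write $\beta|_{S_0}=[\mathcal W]-r$ for a vector bundle $\mathcal W$ of rank $r$. Let $\mathcal A$ be the quotient of $\Sym\mathcal W$ by the $p$th powers of the sections of $\mathcal W$. This is a finite syntomic $\OO_{S_0}$--algebra of rank $p^r$, whose cotangent complex has class $(1-\psi^p)[\mathcal W]$. Put
\[
S=\Spec\mathcal A^{\otimes\mu}.
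\]
By \eqref{eq:w}, the cotangent complex of $\pi\colon S\to X$ has class zero.

The $\mu$th power of $[\mathcal A]-p^r$ is zero, because this class has rank zero and $\mu>\dim S_0$. Hence $[\mathcal A]^\mu\equiv p^{r\mu}$ modulo $\ell$. Using the Koszul resolution of $\OO_{S_0}$, we find that modulo $\ell K_0(X)$
\begin{align*}
[\pi_*\mathcal L]&\equiv p^{r\mu}[k':\Fp]\sum_i(-1)^i[R\rho_*\Omega^i(1-ie)]\\
&\equiv p^{r\mu}[k':\Fp]\sum_i(-1)^i[R\rho_*\Omega^i(1)].
\end{align*}
By Bott's formula, $R\rho_*\Omega^i(1)=0$ for $i\geq1$, while $R\rho_*\OO(1)=\mathcal E$. So $[\pi_*\mathcal L]\equiv p^{r\mu}[k':\Fp][\mathcal E]$, and the coefficient is prime to $\ell$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:K0} has no analogue in characteristic zero, even rationally. The smooth affine quadric of dimension $4$ over $\mathbb C$ is simply connected and has trivial Picard group, but its $K_0$ has rank $2$.
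\end{rem}

\end{document}
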